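\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{A short proof of the volume conjecture for small angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot in 3-space has one colored Jones polynomial for each positive integer
$n$. Garoufalidis and L\^e proved that the value of the $n$th polynomial at
$\exp(2\pi i\alpha/n)$ has exponential growth rate zero when the angle
$\alpha$ is small, as the Generalized Volume Conjecture predicts. Their proof
rests on Habiro's cyclotomic expansion. We show that the theorem follows from
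the triangle inequality and Vandermonde's identity, applied to the state sum
that defines the polynomial. For a knot with $c$ crossings this covers all
angles below $1/(4\pi ec)$. The same estimate gives convergence to the inverse
Alexander polynomial on a disk of complex angles whose radius has the optimal
order $1/c$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The volume conjecture for small angles}

Let $J_K(n)\in\BZ[q^{\pm1}]$ be the Jones polynomial of a zero-framed knot $K$
colored by the irreducible $\mathfrak{sl}_2$-module of dimension $n$, with
value $1$ on the unknot. Write $\ev_{\alpha,n}$ for evaluation at
$q^{1/2}=e^{\pi i\alpha/n}$. The {\em Volume Conjecture} of Kashaev and of
H.~and J.~Murakami \cite{K,MM} predicts that the growth rate of
$\ev_{1,n}(J_K(n))$ determines the volume of a hyperbolic knot. Gukov's
{\em Generalized Volume Conjecture} (GVC) \cite{Gu} lets the {\em angle}
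$\alpha$ vary.

For small angles the relevant $\mathrm{SL}_2(\BC)$ representation of the knot
group is abelian and has volume zero. The GVC then reads
\begin{equation}
\label{eq.GVC}
\lim_{n\to\infty}\frac{\log|\ev_{\alpha,n}(J_K(n))|}{n}=0.
\end{equation}
Garoufalidis and L\^e \cite[Theorem 2]{GL1} proved that for every knot $K$
there is an $\alpha(K)>0$, depending only on the number of crossings, such that
\eqref{eq.GVC} holds for all $\alpha\in[0,\alpha(K))$. The purpose of this
paper is to give a short proof of their theorem.

\subsection{Uniform bounds and the limit}

Throughout, $K$ is a knot that has a diagram with $c\geq1$ crossings.
(This number is called $c+2$ in \cite{GL1}.)

\begin{theorem}
\label{thm.1}
Let $0\leq\alpha<1/(4\pi ec)$ and put $x=2\pi ec\,\alpha$. Then for every
$n\geq1$,
$$
\Bigl|\,|\ev_{\alpha,n}(J_K(n))|-1\,\Bigr|\leq\frac{x}{1-x}<1.
$$
In particular \eqref{eq.GVC} holds for all $\alpha\in[0,\alpha(K))$, where
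$\alpha(K)=1/(4\pi ec)$.
\end{theorem}

The whole proof is in Section \ref{sec.thm1}. The next two results are
supplements, and are not used in it.

Garoufalidis and L\^e later strengthened their theorem by computing the limit
of $J_K(n)(e^{z/n})$ on some complex neighborhood of $z=0$
\cite[Theorem 1.3]{GL2}. Our estimate gives this as well, on an explicit disk.
Let $\Delta_K$ be the symmetric Alexander polynomial, with $\Delta_K(1)=1$.

\begin{theorem}
\label{thm.2}
Uniformly on the disk $|z|\leq1/(5c)$, we have
$$
\lim_{n\to\infty}J_K(n)(e^{z/n})=\frac{1}{\Delta_K(e^z)}.
$$
\end{theorem}

For completeness we also recover the bounds for arbitrary angles in
\cite[Theorems 1 and 3]{GL1}, with $3$ in place of $4$. Let $\|f\|_1$ be the
sum of the absolute values of the coefficients of a Laurent polynomial $f$.

\begin{theorem}
\label{thm.3}
If $c\geq2$, then $\|J_K(n)\|_1\leq(n\,3^{n-1})^{c-2}$ for every $n\geq1$.
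Hence, for every real $\alpha$,
$$
\limsup_{n\to\infty}\frac{\log|\ev_{\alpha,n}(J_K(n))|}{n}\leq(c-2)\log3.
$$
\end{theorem}

\subsection{Optimality of the radius}

For odd $c\geq3$, the torus knot $T(2,c)$ has a diagram with $c$ crossings. Its
Alexander polynomial $t^{-(c-1)/2}(t^c+1)/(t+1)$ vanishes at $t=e^{\pi i/c}$.
A uniform limit of holomorphic functions has no pole, so the radius in Theorem
\ref{thm.2} cannot be taken larger than $\pi/c$ for these knots. Its order
$1/c$ is therefore optimal. We make no such claim about the range of the weaker
statement \eqref{eq.GVC}.

\subsection{The main ideas}

The proofs in \cite{GL1,GL2}, which are the only earlier ones we know, go as
follows.
\begin{itemize}
\item[(a)] Bound the $l^1$-norm and the degree of $J_K(n)$, starting from the
$R$-matrix state sum.
\item[(b)] Invert the cyclotomic expansion, and invoke Habiro's theorem
\cite{H} that its coefficients are Laurent polynomials.
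\item[(c)] Bound those coefficients by a theorem of Boyd on division by
$q$-factorials, which uses the growth rate of the partition function.
\item[(d)] Return to $J_K(n)$, and use the smallness of the cyclotomic kernel.
\end{itemize}
The constants in this argument give an angle that is exponentially small in
$c$.

The cyclotomic expansion is there to control cancellation among the
exponentially large coefficients of $J_K(n)$; see \cite[Section 2.2]{GL2}.
However, the state sum already displays enough cancellation, as long as its
terms are left in factored form. A state in which $m$ units of color jump from
one strand to another carries $m$ factors $1-q^{\pm s}$, each of modulus at
most $2\pi\alpha$. These compete with binomial coefficients. The obvious bound
for the upper entries of the binomials is $n$, but on a knot they are also at
most $m$. Vandermonde's identity then bounds the total weight of all such states
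by $(2\pi ec\,\alpha)^m$, for every $n$. The one state with $m=0$ dominates,
which gives the upper and the lower bound together. This replaces all of
(a)--(d).

Organizing the state sum by jumps is not new. It underlies Rozansky's proof
\cite{Ro} of the Melvin--Morton--Rozansky conjecture, and the formulas of
Huynh--L\^e \cite{HL}, Garoufalidis--Loebl \cite{GLo} and
Garoufalidis--Wheeler \cite{GW}. Closest to our argument are two papers on a
cabled state sum. Lin and Wang \cite{LW} take its limit term by term. Nagasaka
\cite{N} notes that its colors are bounded by the number of jumps, which is the
analogue of Lemma \ref{lem.color} below, and uses this to take limits of Taylor
coefficients. What we add is a summable bound independent of $n$, which is what
evaluation at a fixed nonzero angle requires.

\section{Proof of Theorem \ref{thm.1}}
\label{sec.thm1}

\subsection{The state sum}
\label{sub.state}

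We first recall the $R$-matrix definition of $J_K(n)$ \cite{RT,KM}. Cut an edge
of the diagram to obtain a long knot that runs from bottom to top. By a planar
isotopy, make both strands point upward at every crossing. This may create
local maxima and minima, but no new crossings.

A {\em state} gives each edge a {\em color} in $\{0,\dots,n-1\}$, subject to
two rules.
\begin{itemize}
\item The two unbounded edges have color $0$.
\item At each crossing there is an integer $k\geq0$, the {\em jump}, such that
the color of the overstrand changes from $a$ to $a-k$ and the color of the
understrand changes from $b$ to $b+k$.
\end{itemize}
The weight of a positive crossing is
\begin{equation}
\label{eq.R}
R(q;a,b,k)=q^{E}\binom{a}{k}_{q^{-1}}\prod_{l=1}^{k}\bigl(1-q^{n-b-l}\bigr),
\qquad E=\tfrac12(n-1)(a-k+b+1)-(a-k)b,
\end{equation}
and the weight of a negative crossing is $R(q^{-1};a,b,k)$. Here
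$$
\binom{a}{k}_q=\prod_{l=1}^k\frac{1-q^{a-k+l}}{1-q^l}
$$
is the Gaussian polynomial. It has degree $k(a-k)$, and its coefficients are
nonnegative with sum $\binom ak$. Since $b+k\leq n-1$, the exponents in the
product in \eqref{eq.R} satisfy
\begin{equation}
\label{eq.exp}
0<n-b-l<n.
\end{equation}
A local extremum on an edge of color $a$ has weight $q^{\delta(n-1-2a)/2}$,
where $\delta\in\{0,\pm1\}$ depends only on the type and orientation of the
extremum. The weight of a state is the product of these local weights, and
$J_K(n)$ is the sum of the weights of all states.

Formula \eqref{eq.R} is the standard $R$-matrix \cite[Corollary 2.32]{KM},
written in the basis of \cite[Section 1.1]{HL} and multiplied by the framing
correction $q^{(n^2-1)/4}$; see also \cite[Section 2]{Ro}. Some sources
exchange $q$ and $q^{-1}$, which affects none of our statements.

\subsection{Two lemmas}

Number the crossings. Let $\bk=(k_1,\dots,k_c)\in\BN^c$ be the vector of jumps
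of a state, where $\BN=\{0,1,\dots\}$, and let $|\bk|=k_1+\dots+k_c$.

\begin{lemma}
\label{lem.color}
A state is determined by $\bk$, and all its colors are at most $|\bk|$.
\end{lemma}

\begin{proof}
Walk along the long knot. Since $K$ has one component, we visit every edge. The
color starts at $0$. It rises by $k_j$ when we pass under the $j$th crossing,
and falls by $k_j$ when we pass over it. We pass under each crossing only once.
\end{proof}

Let $F(n,\bk)$ be the weight of the state with jumps $\bk$, or $0$ if there is
no such state. Thus
\begin{equation}
\label{eq.sum}
J_K(n)=\sum_{\bk\in\BN^c}F(n,\bk).
\end{equation}

\begin{lemma}
\label{lem.count}
For every $m\geq0$ we have
$\displaystyle\sum_{|\bk|=m}\ \prod_{j=1}^c\binom{m}{k_j}\leq(ec)^m$.
\end{lemma}

\begin{proof}
By Vandermonde's identity the sum equals $\binom{cm}{m}$. This is at most
$(cm)^m/m!$, and $m^m/m!\leq e^m$.
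\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Evaluate at $q^{1/2}=e^{\pi i\alpha/n}$, and consider a state with $|\bk|=m$.
Every power of $q$ has modulus $1$. By Lemma \ref{lem.color}, the Gaussian
polynomial at the $j$th crossing has modulus at most
$\binom{a}{k_j}\leq\binom{m}{k_j}$. By \eqref{eq.exp} and the inequality
$|1-e^{i\theta}|\leq|\theta|$, each of the $k_j$ remaining factors at that
crossing has modulus at most $2\pi\alpha$. Therefore
$$
|F(n,\bk)|\leq(2\pi\alpha)^m\prod_{j=1}^c\binom{m}{k_j}.
$$
Since $x=2\pi ec\,\alpha<1/2$, Equation \eqref{eq.sum} and Lemma
\ref{lem.count} give
$$
|J_K(n)-F(n,\mathbf 0)|\leq\sum_{m\geq1}x^m=\frac{x}{1-x}<1.
$$
The state with $\bk=\mathbf 0$ has all colors $0$. Its weight is a power of
$q^{1/2}$, so $|F(n,\mathbf 0)|=1$. This proves the inequality of the theorem.
It places $|\ev_{\alpha,n}(J_K(n))|$ between two positive constants independent
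of $n$, and \eqref{eq.GVC} follows.
\end{proof}

\begin{remark}
As a check on the conventions, take the trefoil obtained by closing the second
strand of the braid $\sigma_1^3$. The states are $\bk=(0,m,0)$ with
$0\leq m<n$, and \eqref{eq.sum} becomes the known formula
$$
J_K(n)=q^{n-1}\sum_{m=0}^{n-1}q^{nm}(1-q^{n-1})\cdots(1-q^{n-m}).
$$
For $n=2$ this is $q+q^3-q^4$. At $q=e^{2\pi i\alpha/n}$ the $m$th term visibly
has modulus at most $(2\pi\alpha)^m$.
\end{remark}

\section{Proof of Theorem \ref{thm.2}}

We repeat the estimate, now keeping track of the powers of $q$. Let $r=1/(5c)$,
$|z|\leq r$ and $q^s=e^{sz/n}$, so that $|q^s|\leq e^{r|s|/n}$ for real $s$.
Consider a crossing of either sign in a state with $|\bk|=m$.
\begin{itemize}
\item The colors $a-k$ and $b$ lie between $0$ and $\min(m,n-1)$. Hence
$0\leq E\leq n(m+\frac12)$, and $|q^{\pm E}|\leq e^{r(m+1/2)}$.
\item The Gaussian polynomial has degree at most $kn$, so its modulus is at
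most $\binom mk e^{rk}$.
\item By \eqref{eq.exp}, each of the $k$ remaining factors has modulus at most
$e^r-1\leq re^r$.
\end{itemize}
Each local extremum has weight of modulus at most $e^{r/2}$, because
$|n-1-2a|<n$. If the diagram has $p$ extrema, it follows that
\begin{equation}
\label{eq.major}
|F(n,\bk)|\leq e^{(p+c)r/2}\bigl(re^{(c+2)r}\bigr)^m
\prod_{j=1}^c\binom{m}{k_j}.
\end{equation}
The right side is independent of $n$ and $z$. It is summable over
$\bk\in\BN^c$ by Lemma \ref{lem.count}, since
$$
ec\cdot re^{(c+2)r}\leq e^{8/5}/5<1.
$$

Now fix $\bk$. The colors produced by the walk in Lemma \ref{lem.color} do not
depend on $n$. If one of them is negative, then $F(n,\bk)=0$ for all $n$.
Otherwise they define a state for every $n>|\bk|$, and $F(n,\bk)$ is a fixed
finite sum of terms $\pm q^{un+v}=\pm e^{uz+vz/n}$, with $u,v$ independent of
$n$. In both cases $F(n,\bk)$ converges uniformly on $|z|\leq r$ as
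$n\to\infty$. By \eqref{eq.major} and dominated convergence, the entire
functions $f_n(z)=J_K(n)(e^{z/n})$ converge uniformly on this disk. Their limit
$f$ is continuous, and holomorphic in the interior.

It remains to identify $f$. As in \cite{GL2}, we use the
Melvin--Morton--Rozansky conjecture, proved by Bar-Natan and Garoufalidis
\cite{BG}: {\em for every $j\geq0$, the numbers $f_n^{(j)}(0)$ converge to the
$j$th derivative of $1/\Delta_K(e^z)$ at $z=0$.} By uniform convergence they
also tend to $f^{(j)}(0)$. So $f(z)\Delta_K(e^z)=1$ near $0$, and hence on the
whole disk.
\qed

\section{Proof of Theorem \ref{thm.3}}

Here we follow the argument of \cite[Section 2]{GL1}, changing only the bound
for a single crossing. The claim is clear for the unknot, and the bound is
nondecreasing in $c$. So we may assume that $K$ is nontrivial and that the
diagram has the fewest possible crossings.

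Somewhere along the knot an underpass is immediately followed by an overpass.
They belong to different crossings, since a minimal diagram has no kink. Cut
the edge between them. The long knot begins with an overpass where $a=0$, and
ends with an underpass where $b+k=0$. At both crossings $k=0$, and the weight
is a monomial.

At each of the other $c-2$ crossings the jump takes at most $n$ values, so
there are at most $n^{c-2}$ states. The $l^1$-norm is subadditive and
submultiplicative, and
$$
\|R(q^{\pm1};a,b,k)\|_1\leq\binom ak2^k\leq(1+2)^a\leq3^{n-1}.
$$
Equation \eqref{eq.sum} now gives $\|J_K(n)\|_1\leq(n\,3^{n-1})^{c-2}$. The
second claim follows because $|f(q)|\leq\|f\|_1$ when $|q|=1$.
\qed

\end{document}
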